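\documentclass[journal,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator\im{Im}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\D{\mathrm{d}}
\newcommand\E{\mathrm{e}}
\newcommand\J{\mathrm{j}}
\newcommand\Hinf{\ensuremath{H^\infty}}
\newcommand\Le{L^2_{\mathrm e}}
\newcommand\hav{h_{\mathrm{av}}}
\newcommand\hc{h_{\mathrm c}}
\newcommand\hs{h_\star}
\newcommand\gopt{\gamma_{\mathrm{opt}}}
\newcommand\gol{\gamma_{\mathrm{ol}}}

\title{Event-Triggered $H^\infty$ Control at the Slowest Average Sampling Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how rarely, on average, a linear time-invariant plant can be sampled if the closed-loop $L^2$ gain must not exceed $\gamma$. Among patterns that do not depend on the signals, uniform sampling with a certain period $h_\gamma$ is known to be the slowest, and existing event-triggered designs guarantee nothing better in the worst case. Two main results are proved. First, the largest average period that a causal, possibly nonlinear, output-feedback controller can guarantee equals the value of a game played over one sampling interval. A single controller attains it for all disturbances of subexponential growth, and finite-energy disturbances prevent any controller from exceeding it. Second, this value is strictly larger than $h_\gamma$ whenever $h_\gamma$ is finite, so uniform sampling is never optimal. For stable plants, as $\gamma$ approaches the open-loop gain, it grows at least as fast as a multiple of $h_\gamma^2$.
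\end{abstract}

\section{Introduction}\label{sec:intro}

A sampled-data controller is called ``event-triggered'' if it selects its sampling instances from the measured signals. The purpose is to save communication between the sensor and the actuator. The natural benchmark is therefore the best time-triggered controller with the same performance.

For the \Hinf\ performance this benchmark was established by Mirkin \cite[Thm.~5.3 and Prop.~5.4]{M17}. If the sampler and the hold are free, the attainability of a level $\gamma$ is governed by the longest sampling interval. Its critical length $h_\gamma$ is found from a differential Riccati equation, and uniform sampling with the period $h_\gamma$ is the slowest admissible pattern. See \cite{AHa} for related discrete-time results. The pattern in \cite{M17} need not be known in advance, but it does not react to the disturbance.

It is natural to ask whether such a reaction helps. In the $H^2$ setting it does \cite{AB02,GM17}. In the \Hinf\ setting there are results of two kinds.

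First, Mi and Mirkin \cite{MM22} constructed an event generator that keeps the level $\gamma$ and never samples faster than the optimal periodic controller. It samples more slowly unless an internal signal belongs to an exceptional class, termed spoilers, so its worst-case period is still $h_\gamma$. A discrete-time design with a similar guarantee is given in \cite{BAH21}.

Second, Antunes and Hespanha \cite{AHb} proved that an event-triggered controller cannot both improve on the gain of the optimal periodic controller and transmit at a lower average rate for every square-summable disturbance. Their theorem concerns discrete-time state feedback. Besides a regularity condition on the scheduler, it assumes that the policies use no data older than the last transmission.

These results suggest that $h_\gamma$ is a fundamental limit. It is shown below that in the setting of \cite{M17} it is not, and the actual limit is found. Specifically:
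\begin{enumerate}
\item The largest average sampling period $\hs$ that can be guaranteed at the level $\gamma$ is characterized and shown to be attained. The same is done for the largest period $\hc$ available if the sampler and hold of \cite{M17} are kept and only the event generator is free.
\item It is proved that $\hs>h_\gamma$ for every plant and every $\gamma$ at which sampling is needed. The gain and the worst-case average rate of the periodic design can thus be reduced simultaneously.
\item The improvement is quantified. The ratio $\hs/h_\gamma$ is unbounded in $\gamma$ for every stable plant whose gain can be reduced by feedback. For some unstable plants it is arbitrarily close to $1$.
\end{enumerate}

The construction uses several known ideas. The reduction to the free parameter of the analog \Hinf\ parametrization is from \cite{M17,MM22}. Storing unused performance margin in an internal variable is the principle of dynamic event generators \cite{G15,DBH17}. Risking a fixed fraction of a reserve and tracking its logarithm is as in proportional betting \cite{K56}. That event times carry information is well known \cite{KTCF}, and the waveform used here to exploit it resembles the geometric strategies of linear search \cite{BN70}.

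Section~\ref{sec:prelim} collects background material and defines the class of controllers. The main result (Theorem~\ref{th:main}) is stated in Section~\ref{sec:main}. Controllers are constructed in Section~\ref{sec:design} and the converse is proved in Section~\ref{sec:conv}. Section~\ref{sec:size} estimates the improvement, Section~\ref{sec:ex} treats first-order plants, and Section~\ref{sec:concl} concludes. Two technical proofs are deferred to the Appendix.

\medskip
\paragraph*{Notation}
The transpose of $M$ is $M'$, and $|\cdot|$ is the Euclidean or spectral norm. $L^2$ stands for $L^2(\mathbb R^+)$, with the norm $\norm\cdot$, and $\Le$ for the locally square-integrable signals. Both the $L^2[0,T]$ norm of a signal and the corresponding induced norm of a system are written $\norm\cdot_T$. A signal $w\in\Le$ is \emph{subexponential} if $\ln(1+\norm w_T)=o(T)$ as $T\to\infty$. This includes all finite-energy, bounded, and polynomially growing signals.

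\section{Preliminaries}\label{sec:prelim}

\subsection{The analog \Hinf\ parametrization}

Consider the generalized plant
\begin{equation}\label{eq:plant}
\begin{aligned}
\dot x&=Ax+B_ww+B_uu,\quad x(0)=x_0,\\
z&=C_zx+D_{zu}u,\qquad y=C_yx+D_{yw}w
\end{aligned}
\end{equation}
under the standard assumptions: $(A,B_u)$ is stabilizable, $(C_y,A)$ is detectable, $D_{zu}'D_{zu}=I$, $D_{yw}D_{yw}'=I$, and the realizations from $u$ to $z$ and from $w$ to $y$ have no invariant zeros on the imaginary axis. Let $\gopt$ be the optimal analog performance and fix $\gamma>\gopt$.

The following facts are classical \cite{DGKF}, \cite[Chs.~16, 17]{ZDG}. The Riccati equations
\begin{gather}
XA+A'X+C_z'C_z+\gamma^{-2}XB_wB_w'X-F'F=0,\label{eq:X}\\
AY+YA'+B_wB_w'+\gamma^{-2}YC_z'C_zY-LL'=0,\nonumber
\end{gather}
where $F:=-B_u'X-D_{zu}'C_z$ and $L:=-YC_y'-B_wD_{yw}'$, have stabilizing solutions $X,Y\ge0$. These are continuous in $\gamma$, and the spectral radius of $YX$ is below $\gamma^2$. Put
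\begin{align*}
\tilde A&:=A+\gamma^{-2}B_wB_w'X,&\tilde C&:=C_y+\gamma^{-2}D_{yw}B_w'X,\\
\tilde Y&:=(I-\gamma^{-2}YX)^{-1}Y,&\tilde L&:=-\tilde Y\tilde C'-B_wD_{yw}',\\
\hat A&:=\tilde A+\gamma^{-2}\tilde YF'F,&\hat B&:=B_u-\gamma^{-2}\tilde YF'.
\end{align*}
Then $\tilde Y\ge0$ satisfies
\begin{equation}\label{eq:Y}
\tilde A\tilde Y+\tilde Y\tilde A'+B_wB_w'+\gamma^{-2}\tilde YF'F\tilde Y-\tilde L\tilde L'=0,
\end{equation}
and $A_F:=\hat A+\hat BF$ and $A_{\mathrm s}:=\hat A+\tilde L\tilde C$ are Hurwitz. With any pair $(y,u)$ associate the signals $(\epsilon,\eta)$ defined by
\begin{equation}\label{eq:gen}
\begin{aligned}
\dot{\hat x}&=\hat A\hat x-\tilde L\epsilon+\hat Bu,\quad\hat x(0)=0,\\
\epsilon&=y-\tilde C\hat x,\qquad\eta=u-F\hat x.
\end{aligned}
\end{equation}
The analog controller defined by $\eta=0$ stabilizes the plant internally. A rational controller is stabilizing and gives a closed-loop norm below $\gamma$ iff the map $\epsilon\mapsto\eta$ that it induces is stable and has a norm below $\gamma$.

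\subsection{The optimal uniform period}

Under $u=0$ the map $\epsilon\mapsto\eta$ is
\[
Q(s):=F(sI-\hat A)^{-1}\tilde L.
\]
Below, $Q$ always acts with zero initial conditions. As shown in \cite[Appendix]{M17}, the critical sampling period is
\[
h_\gamma=\sup\{h:\norm Q_h<\gamma\}.
\]

The operator $Q$ is compact on $L^2[0,h]$, and $\norm Q_h$ is continuous in $h$ and vanishes as $h\to0$. Let $Q\ne0$. An input attaining $\norm Q_h$, called a \emph{maximizer}, satisfies $Q^*Q\epsilon=\norm Q_h^2\,\epsilon$. It is thus an output of an autonomous linear differential equation, hence analytic, and $\epsilon(h)=0$. Consequently, $\norm Q_h$ is strictly increasing. Indeed, if $\norm Q_h=\norm Q_H$ with $h<H$, then a maximizer for $h$ delayed by $H-h$ would be a maximizer for $H$ vanishing on an interval. In particular, if $h_\gamma<\infty$, then $\norm Q_{h_\gamma}=\gamma<\norm Q_H$ for all $H>h_\gamma$.

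\subsection{Controllers with signal-dependent sampling}

A \emph{sampled-data controller} consists of two deterministic rules. The first assigns to $y\in\Le$ sampling instances $0=t_0<t_1<\cdots$, so that whether $t_i\le T$ is determined by $y|_{[0,T]}$. If sampling ceases, the remaining $t_i$ equal $\infty$. The second selects at each finite $t_i$ a waveform $u_i\in\Le$ as a function of $y|_{[0,t_i]}$, and then
\[
u(t)=u_i(t-t_i),\qquad t\in[t_i,t_{i+1}).
\]
No linearity, continuity, or finite memory is assumed. The closed-loop trajectory is uniquely defined interval by interval: $u_i$ is applied until the resulting $y$ causes the next sample. Denote
\[
h_i:=t_{i+1}-t_i,\qquad\hav:=\liminf_{n\to\infty}t_n/n.
\]

The controller is \emph{$\gamma$-admissible} if $t_i\to\infty$ for all $x_0$ and $w\in\Le$, and there is a constant $c$ such that
\begin{equation}\label{eq:adm}
\begin{aligned}
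\norm z&\le\gamma\norm w+c|x_0|,\\
\norm x+\norm u&\le c(\norm w+|x_0|)
\end{aligned}
\end{equation}
for all $x_0$ and $w\in L^2$. The controller does not know $x_0$, which is included to express internal stability.

Let $s\in[t_i,t_{i+1})$. By superposition in \eqref{eq:gen}, until the next sample
\begin{equation}\label{eq:stage}
\eta(s+\cdot)=r+Q\,\epsilon(s+\cdot),
\end{equation}
where the \emph{offset} $r\in\Le$ is determined by $\hat x(s)$ and $u_i$, and is thus fixed at time $s$. Conversely, any offset $r_i$ at $s=t_i$ is produced by the hold
\begin{equation}\label{eq:hold}
\begin{aligned}
\dot x_{\mathrm a}(t)&=A_Fx_{\mathrm a}(t)+\hat Br_i(t-t_i),\quad x_{\mathrm a}(t_i)=\hat x(t_i),\\
u(t)&=Fx_{\mathrm a}(t)+r_i(t-t_i).
\end{aligned}
\end{equation}
A controller is called \emph{central} if all $r_i=0$. This is the controller of \cite[Thm.~5.3]{M17} with an arbitrary event generator.

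The performance will be monitored through the \emph{reserve}
\[
S(t):=\gamma^2\norm\epsilon_t^2-\norm\eta_t^2,
\]
which can be computed on the sensor side. We shall also use the \emph{$\epsilon$-driven loop}, in which the controller is connected to \eqref{eq:gen}, $\epsilon$ is the exogenous input, and $y=\epsilon+\tilde C\hat x$. The next lemma adapts the parametrization to nonlinear controllers.

\begin{lemma}\label{l:red}
(a) If a sampled-data controller ensures $t_i\to\infty$ and $S(t)\ge0$ for all $t$, $x_0$, and $w\in\Le$, then it is $\gamma$-admissible. Moreover, $\norm\epsilon_T\le c(\norm w_T+|x_0|)$ for a constant $c$ and all $T$.

(b) Let a controller be $\gamma$-admissible and let $\gamma_1>\gamma$. There is $T_0$ such that, for every $\epsilon\in\Le$ vanishing on $[0,T_0]$, the $\epsilon$-driven loop has $t_i\to\infty$ and
\begin{equation}\label{eq:nec}
\norm\eta_T\le\gamma_1\norm\epsilon_T,\qquad\forall T\ge0.
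\end{equation}
The same sampling instances occur in the loop with \eqref{eq:plant} for some $x_0$ and $w\in\Le$, with $w\in L^2$ if $\epsilon\in L^2$.
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

If $h_\gamma=\infty$, part (a) shows that $u=0$ is $\gamma$-admissible and no sampling is needed. We assume hereafter that $h_\gamma<\infty$.

\section{How Slow Can Sampling Be?}\label{sec:main}

In each interval the controller commits to an offset, the disturbance selects $\epsilon$, and the controller decides when to stop. The controller benefits both from the elapsed time and from the growth of the reserve. Their sum is
\begin{equation}\label{eq:phi}
\phi(\tau;r,\epsilon):=\tau+\gamma^2\norm\epsilon_\tau^2-\norm{r+Q\epsilon}_\tau^2.
\end{equation}
Any other positive weight on the reserve can be absorbed by scaling $r$ and $\epsilon$. Define
\begin{gather*}
\Phi(r):=\inf_{\epsilon\in\Le}\,\sup_{\tau\ge0}\phi(\tau;r,\epsilon),\\
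\hs:=\sup_{r\in\Le}\Phi(r),\qquad\hc:=\Phi(0).
\end{gather*}

\begin{theorem}\label{th:main}
Let $\gamma>\gopt$ and $h_\gamma<\infty$.
\begin{enumerate}
\item There is a $\gamma$-admissible sampled-data controller with $\hav\ge\hs$ for every $x_0$ and every subexponential $w$.
\item For every $\gamma$-admissible sampled-data controller and every $h>\hs$ there are $x_0$, $w\in L^2$, and $T_0$ such that $t_n\le T_0+nh$ for all $n$.
\item Both statements hold within the class of central controllers if $\hs$ is replaced by $\hc$.
\item $h_\gamma\le\hc\le\hs$ and
\begin{equation}\label{eq:bounds}
h_\gamma<\hs\le\inf_{H>h_\gamma}\frac{H}{1-\gamma^2/\norm Q_H^2}.
\end{equation}
\end{enumerate}
\end{theorem}

The inequality $h_\gamma\le\hc$ holds because $\phi(h_\gamma;0,\epsilon)\ge h_\gamma$ for all $\epsilon$. The upper bound in \eqref{eq:bounds} is proved next. Attainability is proved in \S\ref{sec:attain}, the strict inequality in \S\ref{sec:strict}, and the converse in \S\ref{sec:finite}. To treat both classes at once, let $(\mathcal R,\bar h)$ denote either $(\Le,\hs)$ or $(\{0\},\hc)$, so that $\bar h=\sup_{r\in\mathcal R}\Phi(r)$.

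\begin{lemma}\label{l:block}
Let $\beta:=\norm Q_H>\bar\gamma>0$ and let $m_0,m_1,\dots$ be positive. For every $r\in\Le$ there is $\epsilon\in\Le$ such that, for all $k$ and $\tau\in[kH,(k+1)H]$,
\[
\bar\gamma^2\norm\epsilon_\tau^2-\norm{r+Q\epsilon}_\tau^2\le\bar\gamma^2m_k-(\beta^2-\bar\gamma^2)\sum_{j<k}m_j.
\]
\end{lemma}
\begin{IEEEproof}
On $[jH,(j+1)H)$ apply a shifted maximizer for $\norm Q_H$ with the energy $m_j$. On this block $r+Q\epsilon$ is the response to the maximizer plus a signal fixed by $r$ and the earlier blocks. Choose the sign of the maximizer so that their inner product is nonnegative. Each completed block then contributes at most $-(\beta^2-\bar\gamma^2)m_j$, and the current one at most $\bar\gamma^2m_k$.
\end{IEEEproof}

With $\bar\gamma=\gamma$ and $m_j=H/(\beta^2-\gamma^2)$ the lemma gives $\phi\le H\beta^2/(\beta^2-\gamma^2)$ for all $\tau$. This is the upper bound in \eqref{eq:bounds}.

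\begin{remark}[role of memory]
Suppose that a central controller keeps $S(t)-S(t_i)\ge0$ in every interval. When $\epsilon$ is a maximizer for some $H>h_\gamma$, it must sample before the time $H$ elapses, however small that maximizer is. Rapidly decreasing amplitudes then force $\hav\le H$ with finite energy. The controllers below avoid this by letting some intervals spend what others have saved. They carry the reserve across samples, which is the kind of memory that \cite[Assumption~3]{AHb} excludes.
\end{remark}

\section{Rate-Optimal Redesign}\label{sec:design}

\subsection{Reduction to a bounded window}

For $0\le a\le b<\infty$ let
\[
\Phi_{a,b}(r):=\inf_\epsilon\max_{\tau\in[a,b]}\phi(\tau;r,\epsilon)\le\Phi(r).
\]

\begin{lemma}\label{l:win}
(a) Let $0<a<h_\gamma$, $b\ge a$, and $h>0$. There is $E$, depending on $r$ only through an upper bound on $\norm r_b$, such that $\norm\epsilon_\tau^2\le E$ whenever $\tau\in[a,b]$ and $\phi(\cdot\,;r,\epsilon)\le h$ on $[a,\tau]$. The infimum defining $\Phi_{a,b}(r)$ is attained.

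(b) If $0<h<\Phi(r)$, then $\Phi_{a,b}(r)\ge h$ for some $0<a<h_\gamma$ and $b\ge a$.
\end{lemma}
\begin{IEEEproof}
(a) The inequality $\phi(a)\le h$ gives
\[
\gamma^2\norm\epsilon_a^2\le h+(\norm r_b+\norm Q_a\norm\epsilon_a)^2,
\]
which bounds $\norm\epsilon_a$ because $\norm Q_a<\gamma$. By the Cauchy--Schwarz inequality, $|(Q\epsilon)(t)|^2\le c_b\norm\epsilon_t^2$ on $[0,b]$. Hence
\[
\gamma^2\norm\epsilon_t^2\le h+2\norm r_b^2+2c_b\int_0^t\norm\epsilon_s^2\,\D s,\quad t\in[a,\tau],
\]
and Gronwall's lemma yields $E$. A minimizing sequence is therefore bounded in $L^2[0,b]$. Since $Q$ is compact, each $\phi(\tau;r,\cdot)$ is weakly lower semicontinuous, so a weak limit point attains the infimum.

(b) Otherwise, for all large $k$ there is $\epsilon_k$ with $\phi<h$ on $[1/k,k]$. By (a), this sequence is bounded on every finite interval. A subsequence converges weakly on all such intervals to some $\epsilon$, for which $\phi\le h$ everywhere. This contradicts $h<\Phi(r)$.
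\end{IEEEproof}

\subsection{The event generator}\label{sec:gen}

Fix $r$, $0<a<h_\gamma$, $b\ge a$, and $0<h\le\Phi_{a,b}(r)$. Taking $\epsilon=0$ shows that $h\le b$. For every $\epsilon$ the time
\[
\tau(\epsilon):=\min\{\tau\in[a,b]:\phi(\tau;r,\epsilon)\ge h\}
\]
exists. Moreover,
\[
K:=\sup_\epsilon\max_{t\le\tau(\epsilon)}\bigl(\norm{r+Q\epsilon}_t^2-\gamma^2\norm\epsilon_t^2\bigr)<\infty.
\]
For $t\le a$ this follows from $\norm Q_a<\gamma$. If $\tau(\epsilon)>a$, then $\phi\le h$ on $[a,\tau(\epsilon)]$ and Lemma~\ref{l:win}(a) applies. Pick
\[
0<\delta\le1/(2\max\{K,b\})
\]
and call $(r,a,b,h,\delta)$ a \emph{design} with the \emph{nominal period} $\hat h:=h-\delta b^2$. By Lemma~\ref{l:win}(b), there are designs with $r\in\mathcal R$ and $\hat h$ arbitrarily close to $\bar h$.

To \emph{run the design with a budget $W>0$} on the $i$th interval means to use the hold \eqref{eq:hold} with $r_i=\sqrt{\delta W}\,r$ and to sample at the first $t\ge t_i+a$ at which
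\begin{equation}\label{eq:trig}
S(t)-S(t_i)\ge\delta W\bigl(h-(t-t_i)\bigr).
\end{equation}
An interval shorter than $h$ must thus add to the reserve, while a longer one may draw on it.

\begin{lemma}\label{l:step}
On such an interval $a\le h_i\le b$ and $S(t)\ge S(t_i)-W/2$. The updated budget $W^+:=W+S(t_{i+1})-S(t_i)$ is positive and
\begin{equation}\label{eq:step}
h_i\ge\hat h-\delta^{-1}\ln(W^+/W).
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $\bar\epsilon:=\epsilon(t_i+\cdot)/\sqrt{\delta W}$. By \eqref{eq:stage},
\[
S(t_i+\tau)-S(t_i)=\delta W\bigl(\phi(\tau;r,\bar\epsilon)-\tau\bigr).
\]
Hence $h_i=\tau(\bar\epsilon)$, and the reserve drops by at most $\delta WK\le W/2$. By \eqref{eq:trig}, $W^+/W\ge1+\xi$ with $\xi:=\delta(h-h_i)$. As $|\xi|\le\delta b\le1/2$, the inequality $\ln(1+\xi)\ge\xi-\xi^2$ applies and gives \eqref{eq:step}.
\end{IEEEproof}

The reserve is initially zero, so the first interval is special. Take $r_0=0$ and
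\begin{equation}\label{eq:start}
t_1:=\inf\{t:\norm\epsilon_t>0\}+h_\gamma/2.
\end{equation}
This rule is causal. If $\epsilon\equiv0$, no further sample is taken and $S\equiv0$. Otherwise $S\ge0$ on $[0,t_1]$ and $S(t_1)>0$, because $\norm Q_{h_\gamma/2}<\gamma$. In that case define
\[
\Lambda(t):=\ln\bigl(\gamma^2\norm\epsilon_t^2/S(t_1)\bigr)\ge0,\qquad t\ge t_1.
\]

\begin{theorem}\label{th:ctrl}
Start with \eqref{eq:start} and run a fixed design with $W=S(t_i)$ for all $i\ge1$. This controller is $\gamma$-admissible. If $t_1<\infty$, then $a\le h_i\le b$ for $i\ge1$ and
\begin{equation}\label{eq:count}
t_n-t_1\ge(n-1)\hat h-\delta^{-1}\Lambda(t_n),\qquad n\ge1.
\end{equation}
In particular, $\hav\ge\hat h$ for every $x_0$ and subexponential $w$.
\end{theorem}
\begin{IEEEproof}
By Lemma~\ref{l:step}, $S\ge0$ and $t_i\to\infty$, so Lemma~\ref{l:red}(a) gives admissibility. Summing \eqref{eq:step} and using $S(t_n)\le\gamma^2\norm\epsilon_{t_n}^2$ yields \eqref{eq:count}. For subexponential $w$, Lemma~\ref{l:red}(a) gives $\Lambda(t)=o(t)$.
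\end{IEEEproof}

Compared with the controller of \cite{M17}, the sensor side needs one more integrator, for $S$. If $r\ne0$, it also transmits the scalar $S(t_i)$ along with $\hat x(t_i)$.

\subsection{Attaining the optimal period}\label{sec:attain}

Theorem~\ref{th:ctrl} reaches every period below $\bar h$. To reach $\bar h$ itself, the reserve is split between a sequence of designs.

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, attainability]
Take designs indexed by $k\ge1$, with offsets in $\mathcal R$, parameters $\delta_k$, and nominal periods $\hat h_k\to\bar h$. Note that $\hat h_k\le\bar h$. Start with \eqref{eq:start}, where only the case $t_1<\infty$ needs attention, and give the $k$th design the budget $W_k=2^{-k}S(t_1)$. Let
\[
p_k(t):=\bar h+\delta_k^{-1}(k+\Lambda(t)).
\]
For $i\ge1$ let $k(i)$ be the largest $k$ with $p_k(t_i)\le2^{-k}t_i$, or $1$ if there is none. On the $i$th interval run design $k(i)$ with its own budget, and then update that budget only.

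The budgets remain positive and sum to $S(t_i)$, so $S\ge0$. As $p_k\ge\bar h>0$, only finitely many designs are used in a bounded time. Each has a positive minimal interval, so $t_i\to\infty$. The controller is therefore $\gamma$-admissible.

Let $w$ be subexponential. Then $p_k(t)=o(t)$ for each $k$, whence $k(i)\to\infty$. Fix $n$ and a design $k$ used on some interval $i<n$, and let $i_k$ be the last such $i$. At $t_{i_k}$ the logarithm of the ratio of $W_k$ to its initial value is at most $k+\Lambda(t_{i_k})$. Sum \eqref{eq:step} over the earlier uses of this design, and use $h_{i_k}\ge\hat h_k-\bar h$ for the last one. Adding over all designs used gives
\[
t_n\ge\sum_{i=1}^{n-1}\hat h_{k(i)}-\sum_kp_k(t_{i_k}).
\]
Each $p_k(t_{i_k})$ is at most $p_k(t_n)=o(t_n)$, and for $k\ge2$ it is also at most $2^{-k}t_n$. By dominated convergence the last sum is $o(t_n)$. Since $\hat h_{k(i)}\to\bar h$, we obtain $\hav\ge\bar h$.
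\end{IEEEproof}

\subsection{Uniform sampling is never optimal}\label{sec:strict}

It may happen that $\hc=h_\gamma$, see Section~\ref{sec:ex}. A strict improvement in general therefore requires an offset. The one used below tries a finite list of guesses for $Q\epsilon$ just after the time $h_\gamma$. Each guess is held long enough to make up, if it is right, for all the preceding wrong ones.

\begin{proposition}\label{pr:strict}
For all $0<a<h_\gamma<b$ there is a piecewise constant $r$, supported in $[h_\gamma,b]$, such that $\Phi_{a,b}(r)>h_\gamma$. In particular, $\hs>h_\gamma$.
\end{proposition}
\begin{IEEEproof}
Choose $v_1,\dots,v_N$ in the closed unit ball of the control space so that every point of the ball is within $1/2$ of some $v_j$. For $0<\ell\le b-h_\gamma$ split $[h_\gamma,h_\gamma+\ell]$ into consecutive pieces of the lengths
\[
d_j:=\ell\,9^j\Big/\sum_{k=1}^N9^k,\qquad j=1,\dots,N.
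\]
Let $r=-v_j$ on the $j$th piece and $r=0$ elsewhere. As the infimum in $\Phi_{a,b}(r)$ is attained, it suffices to show that for small $\ell$ no $\epsilon$ has $\phi\le h_\gamma$ throughout $[a,b]$.

Suppose that $\epsilon$ does. Then $\norm{Q\epsilon}_{h_\gamma}\ge\gamma\norm\epsilon_{h_\gamma}$, so on $[0,h_\gamma]$ this input is either zero or a maximizer. In both cases it is continuous there, it vanishes at $h_\gamma$, and $\phi(h_\gamma)=h_\gamma$. With $v:=(Q\epsilon)(h_\gamma)$, the left derivative of $\phi$ at $h_\gamma$ is $1-|v|^2$. It is nonnegative because $\phi\le\phi(h_\gamma)$ on $[a,h_\gamma]$. Hence $|v|\le1$, and $|v-v_j|\le1/2$ for some $j$.

By Lemma~\ref{l:win}(a), $\norm\epsilon_b$ is bounded independently of $\epsilon$ and $\ell$. So is the $L^2[0,b]$ norm of the derivative of $Q\epsilon$. Thus $|Q\epsilon-v|\le c\sqrt\ell$ on $[h_\gamma,h_\gamma+\ell]$. At the end $\tau_j$ of the $j$th piece,
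\begin{align*}
\phi(\tau_j)-h_\gamma&\ge\sum_{k\le j}d_k(1-|v-v_k|^2)-c_1\ell^{3/2}\\
&\ge\tfrac34d_j-3\sum_{k<j}d_k-c_1\ell^{3/2}\\
&\ge\tfrac38d_1-c_1\ell^{3/2},
\end{align*}
where $\sum_{k<j}d_k\le d_j/8$ was used and $c_1$ is independent of $\epsilon$ and $\ell$. Since $d_1$ is proportional to $\ell$, the last expression is positive for small $\ell$, a contradiction.
\end{IEEEproof}

Thus the uniform period can be exceeded on average even if all $h_i$, $i\ge1$, are confined to an arbitrarily small neighborhood of $h_\gamma$. Part of the improvement can also be exchanged for performance.

\begin{corollary}
There are $\gamma_0<\gamma$, $h>h_\gamma$, and a $\gamma_0$-admissible controller with $\hav\ge h$ for every $x_0$ and subexponential $w$.
\end{corollary}
\begin{IEEEproof}
Take $r,a,b$ from Proposition~\ref{pr:strict} and $h_\gamma<h<h'<\Phi_{a,b}(r)$. The realization of $Q$ is continuous in the performance level. Hence the bound $E$ of Lemma~\ref{l:win}(a) for $h'$ can be taken uniform over the levels $\gamma_0$ near $\gamma$. For $\norm\epsilon_b^2\le E$ and $\tau\le b$, the function $\phi$ at the level $\gamma_0$ converges uniformly to that at the level $\gamma$. So $\Phi_{a,b}(r)\ge h'$ at some $\gamma_0<\gamma$, and Theorem~\ref{th:ctrl} applies there with a small $\delta$.
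\end{IEEEproof}

\section{Limits of Event-Triggered Sampling}\label{sec:conv}

\subsection{Finite-energy disturbances}\label{sec:finite}

If $h>\bar h$, the disturbance can keep $\phi\le h$ in every interval. It has to do so infinitely often with a finite total energy. This requires a margin in both $\gamma$ and $\tau$, uniformly in the offset.

\begin{lemma}\label{l:rob}
For every $h>\bar h$ there are $\gamma_2>\gamma$ and $\delta>0$ with the following property. For all $r\in\mathcal R$ and $R>0$ there is $\epsilon\in\Le$ such that
\[
\gamma_2^2\norm\epsilon_\tau^2-\norm{r+Q\epsilon}_\tau^2\le R\bigl(1-\E^{\delta(\tau-h)}\bigr),\quad\forall\tau\ge0.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}, converse]
Consider a $\gamma$-admissible controller with offsets in $\mathcal R$ and let $h>\bar h$. Take $\gamma_2$ and $\delta$ from Lemma~\ref{l:rob}, any $\gamma_1\in(\gamma,\gamma_2)$, and $T_0$ from Lemma~\ref{l:red}(b). In the $\epsilon$-driven loop put $\epsilon=0$ on $[0,T_0]$ and define
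\[
R(t):=1+\norm\eta_t^2-\gamma_2^2\norm\epsilon_t^2.
\]
By \eqref{eq:nec}, $R(T_0)=1$ and, however $\epsilon$ is continued,
\begin{equation}\label{eq:R}
R(t)\le1-(\gamma_2^2-\gamma_1^2)\norm\epsilon_t^2.
\end{equation}

Let $s_0:=T_0$ and let $s_1<s_2<\cdots$ be the subsequent sampling instances. The offset in \eqref{eq:stage} at each $s_j$ belongs to $\mathcal R$. For a central controller and $j=0$ this is so because $\epsilon$ has been zero. Given that $R(s_j)>0$, apply from $s_j$ until the next sample the input of Lemma~\ref{l:rob} with $R=R(s_j)$. During this time
\[
R(s_j+\tau)\ge R(s_j)\,\E^{\delta(\tau-h)}>0.
\]
As $R\le1$, the next sample does occur. By induction,
\[
0<\E^{\delta(s_n-T_0-nh)}\le R(s_n)\le1,
\]
so $t_n\le s_n\le T_0+nh$. Moreover, \eqref{eq:R} gives $\norm\epsilon_{s_n}^2\le1/(\gamma_2^2-\gamma_1^2)$ for all $n$. The constructed input thus has finite energy, and Lemma~\ref{l:red}(b) supplies the required $x_0$ and $w\in L^2$.
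\end{IEEEproof}

\subsection{Disturbances of unrestricted growth}

Some restriction on the growth of $w$ is necessary for exceeding $h_\gamma$.

\begin{proposition}\label{pr:growth}
For every $\gamma$-admissible controller and $H>h_\gamma$ there are $x_0$ and $w\in\Le$ such that all $t_i$ are finite and $h_i\le H$ for all large $i$.
\end{proposition}
\begin{IEEEproof}
Take $h_\gamma<H_1<H$, $\gamma<\gamma_1<\norm Q_{H_1}$, and $T_0$ from Lemma~\ref{l:red}(b). Put $\epsilon=0$ until $T_0$ and then proceed in rounds. In each round apply $\epsilon=0$ for the time $H-H_1$, followed by a large multiple of a maximizer for $\norm Q_{H_1}$. The offset at the start of the maximizer does not depend on the multiple. If the multiple is large enough, \eqref{eq:nec} would fail unless a sample occurs before the maximizer ends. End the round at this sample. Every round lasts between $H-H_1$ and $H$, so $\epsilon\in\Le$ and Lemma~\ref{l:red}(b) applies.
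\end{IEEEproof}

In particular, a pattern that does not depend on the signals must satisfy $\limsup_ih_i\le h_\gamma$, even if the controller is nonlinear. The optimality of uniform sampling among such patterns, established in \cite{M17}, thus extends to nonlinear controllers.

\section{Size of the Improvement}\label{sec:size}

The game defining $\hs$ has an infinite horizon. The first part of the next result bounds the error of truncating it. The second gives a guaranteed period in terms of an ordinary \Hinf\ norm.

\begin{proposition}\label{pr:est}
(a) For $T>0$ let $h^{[T]}:=\sup_r\Phi_{0,T}(r)$. Then
\[
\frac1{h^{[T]}}-\frac1T\le\frac1\hs\le\frac1{h^{[T]}}.
\]
(b) If $\sigma>0$ and $\norm{Q(\cdot+\sigma)}_{\Hinf}\le\gamma$, then $\hc\ge1/(2\sigma)$.
\end{proposition}
\begin{IEEEproof}
(a) Clearly $h^{[T]}\le\hs$. Let $\nu:=\hs/T$ and $\kappa>0$. Given $r$, apply the definition of $h^{[T]}$ to $r/\sqrt{1+\nu}$ and scale back. This gives $\epsilon$ with
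\[
\phi(\tau;r,\epsilon)\le(1+\nu)h^{[T]}+\kappa-\nu\tau,\qquad\tau\le T.
\]
After $T$, absorb the free response of $Q$ into the offset and continue $\epsilon$ so that $\phi-\phi(T)\le\hs+\kappa$. Then $\Phi(r)\le(1+\nu)h^{[T]}+2\kappa$. Hence $\hs\le(1+\hs/T)h^{[T]}$, as claimed.

(b) The system $Q(\cdot+\sigma)$ is causal and maps $\E^{-\sigma t}\epsilon$ to $\E^{-\sigma t}Q\epsilon$. Therefore, for $r=0$ and every $\epsilon$ and $T$,
\begin{align*}
\frac{1-\E^{-2\sigma T}}{2\sigma}&\le\int_0^T\E^{-2\sigma t}\dot\phi(t)\,\D t\\
&=\E^{-2\sigma T}\phi(T)+\int_0^T2\sigma\E^{-2\sigma t}\phi(t)\,\D t.
\end{align*}
The last expression is an average of values of $\phi$, so it does not exceed $\sup\phi$. Let $T\to\infty$.
\end{IEEEproof}

\begin{theorem}\label{th:quad}
Let $A$ be Hurwitz and let the open-loop gain $\gol:=\norm{C_z(sI-A)^{-1}B_w}_{\Hinf}$ exceed $\gopt$. Then $h_\gamma$ is finite for $\gamma<\gol$ and tends to infinity as $\gamma\uparrow\gol$. There is $c>0$ such that
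\[
\hs\ge\hc\ge c\,h_\gamma^2
\]
for all $\gamma<\gol$ sufficiently close to $\gol$.
\end{theorem}
\begin{IEEEproof}
If $\gamma<\gol$, then $u=0$ is not $\gamma$-admissible, so $h_\gamma<\infty$. If $\gamma>\gol$, the zero controller is $\gamma$-suboptimal, so $\norm Q_{\Hinf}<\gamma$. By continuity, at $\gamma=\gol$ the system $Q$ is stable and its norm is at most $\gol$. Strict monotonicity gives $\norm Q_h<\gol$ for every finite $h$, whence $h_\gamma\to\infty$ as $\gamma\uparrow\gol$.

The realization of $Q$ is stabilizable and detectable, since $A_{\mathrm s}$ and $A_F$ are Hurwitz. Thus $\hat A$ is Hurwitz at $\gol$, and with $g(t):=F\E^{\hat At}\tilde L$ the quantities
\[
g_0:=\sup_{t\ge0}|g(t)|,\qquad g_2:=\int_0^\infty t^2|g(t)|\,\D t
\]
are bounded for $\gamma$ near $\gol$. It remains to prove that
\begin{equation}\label{eq:quad}
\hc\ge\frac{\gamma^2h_\gamma^2}{4\pi^2g_0g_2}.
\end{equation}

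Let $M(\sigma):=\norm{Q(\cdot+\sigma)}_{\Hinf}$. Choose $\omega$ and complex unit vectors $v_1,v_2$ with $v_2^*Q(\J\omega)v_1=M(0)$. Let $\chi(t):=\sqrt{2/h_\gamma}\sin(\pi t/h_\gamma)$ on $[0,h_\gamma]$ and $\chi:=0$ elsewhere. Its autocorrelation $\rho$ satisfies
\[
0\le1-\rho(t)=\tfrac12\norm{\chi-\chi(\cdot-t)}^2\le\frac{\pi^2t^2}{2h_\gamma^2}.
\]
Test $Q$ on the input $\chi\E^{\J\omega t}v_1$ against the output $\chi\E^{\J\omega t}v_2$. As complexification does not change the induced norm,
\[
\gamma\ge\Bigl|\int_0^\infty v_2^*g(t)v_1\E^{-\J\omega t}\rho(t)\,\D t\Bigr|\ge M(0)-\Delta,
\]
where $\Delta:=\pi^2g_2/(2h_\gamma^2)$.

Next, $M(0)\ge\gamma$, and $M(\sigma)\le g_0/\sigma\le\gamma/2$ for $\sigma\ge\sigma_1:=2g_0/\gamma$. By the three-lines theorem $M$ is log-convex, hence convex. Thus $M(\sigma)\le M(0)-\gamma\sigma/(2\sigma_1)$ on $[0,\sigma_1]$. Consequently, $\sigma=2\sigma_1\Delta/\gamma$ satisfies $M(\sigma)\le\gamma$, whether or not it exceeds $\sigma_1$. Proposition~\ref{pr:est}(b) now gives \eqref{eq:quad}.
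\end{IEEEproof}

\section{Example: First-Order Plants}\label{sec:ex}

For $\alpha>-2$ consider
\[
\dot x=-\alpha x+w+2u,\qquad z=x+u,\qquad y=2x+w.
\]
Here $X=Y=0$ and $F=L=-1$ for every $\gamma>0$, so $\gopt=0$ and $Q(s)=1/(s+\alpha)$.

\subsection{Stable plants and the integrator}

\begin{proposition}
Let $\alpha\ge0$, $\alpha\gamma<1$, and $\omega:=\sqrt{\gamma^{-2}-\alpha^2}$. Then
\[
h_\gamma=\frac1\omega\Bigl(\frac\pi2+\arctan\frac\alpha\omega\Bigr),\qquad
\hc=\frac1\omega\Bigl(\frac\pi2+\frac\alpha\omega\Bigr).
\]
\end{proposition}
\begin{IEEEproof}
With $\xi:=\gamma Q\epsilon$ we have $\gamma\epsilon=\dot\xi+\alpha\xi$, $\xi(0)=0$, and
\[
\phi(\tau;0,\epsilon)=\alpha\xi(\tau)^2+\int_0^\tau(1+\dot\xi^2-\omega^2\xi^2)\,\D t.
\]
The quadratic form $\phi(h)-h$ first becomes singular when $\xi=\sin\omega t$ satisfies $\dot\xi(h)+\alpha\xi(h)=0$. This gives $h_\gamma$.

Let $\xi=\omega^{-1}\sin\omega t$ until $t=\pi/(2\omega)$ and $\xi=1/\omega$ afterwards. Then $\phi$ increases to the claimed value of $\hc$ and stays there. For the opposite inequality take any $\xi$ and $\kappa\in(0,1)$. If $\omega|\xi|<\kappa$ at all times, then $\phi\to\infty$. Otherwise, let $\tau$ be the first time at which $\omega|\xi|=\kappa$. Up to this time the integrand is at least $2|\dot\xi|\sqrt{1-\omega^2\xi^2}$, so
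\[
\phi(\tau)\ge\frac{\alpha\kappa^2}{\omega^2}+\frac2\omega\int_0^\kappa\sqrt{1-s^2}\,\D s.
\]
Let $\kappa\to1$.
\end{IEEEproof}

For $\alpha=1$ these formulae give
\[
\begin{array}{c|cccc}
\gamma&0.5&0.9&0.99&0.999\\\hline
h_\gamma&1.21&5.56&21.1&69.2\\
\hc&1.24&7.51&60.3&534
\end{array}
\]
and $\hc\sim h_\gamma^2/\pi^2$ as $\gamma\uparrow1$. The exponent in Theorem~\ref{th:quad} is therefore sharp for central controllers.

For the integrator, $\alpha=0$, we have $\hc=h_\gamma=\pi\gamma/2<\hs$. No event generator improves the worst-case rate of the central hold in this case, whereas a suitable offset does. The hold that is optimal for prescribed patterns is thus not always optimal under event-triggered sampling.

\subsection{An unstable plant}

Let $\alpha=-1$. Then $\E^{H-2}\le\norm Q_H\le\E^H$ for $H\ge2$. The upper bound is Young's inequality, and the lower one follows from the input equal to $1$ on $[0,1]$ and to $0$ afterwards. Hence $h_\gamma\ge\ln\gamma$ for large $\gamma$, while \eqref{eq:bounds} gives
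\[
\hs\le\frac{\ln\gamma+2+k}{1-\E^{-2k}},\qquad\forall k>0.
\]
It follows that $\hs/h_\gamma\to1$ as $\gamma\to\infty$. The inequality $\hs>h_\gamma$ therefore cannot be strengthened by a universal factor.

\section{Concluding Remarks}\label{sec:concl}

The slowest worst-case average sampling rate compatible with a given $L^2$ gain has been shown to be $1/\hs$, under the standard assumptions of the analog output-feedback problem. It is attained, and it is below the rate of the optimal uniform pattern whenever sampling is needed. Rates arbitrarily close to it require only one scalar of additional memory.

The guarantee concerns the long-run average. Over a finite horizon it carries the logarithmic term of \eqref{eq:count}, whose coefficient grows as $\delta$ decreases. Also, the value $\hs$ is given by a variational formula with explicit bounds, and no Riccati-type test for it has been obtained. Its numerical value remains to be found even for the integrator, where the offset of Proposition~\ref{pr:strict} is designed only to establish strictness.

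\appendix

\subsection{Proof of Lemma~\ref{l:red}}

Both parts rest on the usual completion of squares. Let $e:=x-\hat x$ and $d:=w-\gamma^{-2}B_w'Xx$. From \eqref{eq:plant} and \eqref{eq:gen},
\begin{equation}\label{eq:e}
\begin{aligned}
\dot e&=\tilde Ae+B_wd+\tilde L\epsilon+\gamma^{-2}\tilde YF'\eta,\\
\epsilon&=\tilde Ce+D_{yw}d.
\end{aligned}
\end{equation}
By \eqref{eq:X},
\[
\tfrac{\D}{\D t}x'Xx=\gamma^2|w|^2-|z|^2+|u-Fx|^2-\gamma^2|d|^2.
\]
If $e=\tilde Yp$ for an absolutely continuous $p$, then \eqref{eq:Y} gives
\begin{multline*}
\tfrac{\D}{\D t}p'\tilde Yp=|d|^2-|d-B_w'p|^2+|\epsilon+\tilde L'p|^2-|\epsilon|^2\\
+\gamma^{-2}(|\eta|^2-|\eta-Fe|^2).
\end{multline*}
Here $\eta-Fe=u-Fx$ and $\epsilon+\tilde L'p=D_{yw}(d-B_w'p)$. Hence $V:=x'Xx+\gamma^2p'\tilde Yp\ge0$ satisfies
\begin{multline}\label{eq:V}
\dot V=\gamma^2|w|^2-|z|^2-\gamma^2|\epsilon|^2+|\eta|^2\\
-\gamma^2|(I-D_{yw}'D_{yw})(d-B_w'p)|^2.
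\end{multline}

\subsubsection*{Part (a)}
Regard \eqref{eq:plant} and \eqref{eq:gen} as a linear system with the inputs $w$ and $\eta$. It is exponentially stable, because $\eta=0$ is stabilizing.

Put $A_e:=\tilde A+\tilde L\tilde C$ and $B_e:=B_w+\tilde LD_{yw}$. Then $\dot e=A_ee+B_ed+\gamma^{-2}\tilde YF'\eta$, and \eqref{eq:Y} reads
\[
A_e\tilde Y+\tilde YA_e'+B_eB_e'+\gamma^{-2}\tilde YF'F\tilde Y=0.
\]
So $\tilde Y\xi=0$ implies $B_e'\xi=0$ and $\tilde YA_e'\xi=0$. In other words, $\im\tilde Y$ is $A_e$-invariant and contains $\im B_e$. If $x_0=0$, then $e$ stays in $\im\tilde Y$ and \eqref{eq:V} yields
\begin{equation}\label{eq:contr}
\norm z_T^2+\gamma^2\norm\epsilon_T^2\le\gamma^2\norm w_T^2+\norm\eta_T^2
\end{equation}
for all $w$, $\eta$, and $T$.

Let $G_z$ and $G_\epsilon$ be the transfer functions from $\eta$ to $z$ and $\epsilon$. By \eqref{eq:contr}, $G_z^*G_z+\gamma^2G_\epsilon^*G_\epsilon\le I$ on the imaginary axis. The matrix $G_z(\J\omega)$ is injective. Indeed, a harmonic solution with $w=0$ and $z=0$ has $x=0$ and $u=0$ by the assumption on zeros. Then $y=0$, so $\hat x=0$ because $A_{\mathrm s}$ is Hurwitz, and $\eta=0$. As $G_z(\infty)=D_{zu}$ is injective too, compactness gives $\gamma\norm{G_\epsilon}_{\Hinf}<1$.

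Now let $x_0$ be arbitrary and $\norm\eta_T\le\gamma\norm\epsilon_T$ for all $T$. The small-gain argument gives $\norm\epsilon_T\le c(\norm w_T+|x_0|)$ and then the second inequality in \eqref{eq:adm}. Let $z_0$ and $\epsilon_0$ be the responses of the linear system to $x_0$ alone. Their norms are $O(|x_0|)$. Applying \eqref{eq:contr} to the remaining part of the response, for $w\in L^2$ we get
\begin{align*}
\norm{z-z_0}^2&\le\gamma^2\bigl(\norm w^2+\norm\epsilon^2-\norm{\epsilon-\epsilon_0}^2\bigr)\\
&\le\gamma^2\bigl(\norm w^2+2\norm\epsilon\norm{\epsilon_0}\bigr)\le(\gamma\norm w+c_1|x_0|)^2
\end{align*}
for a constant $c_1$. This proves the first inequality in \eqref{eq:adm}.

\subsubsection*{Part (b)}
We first attach a plant trajectory to any pair $\epsilon,\eta\in L^2$. Solve
\[
\dot{\hat x}=A_F\hat x-\tilde L\epsilon+\hat B\eta,\qquad\hat x(0)=0,
\]
let $p$ be the unique $L^2$ solution of the antistable equation
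\[
\dot p=-A_{\mathrm s}'p-\tilde C'\epsilon+\gamma^{-2}F'\eta,
\]
and put
\begin{equation}\label{eq:virt}
\begin{gathered}
x:=\hat x+\tilde Yp,\qquad u:=F\hat x+\eta,\\
w:=\gamma^{-2}B_w'Xx+B_w'p+D_{yw}'(\epsilon+\tilde L'p).
\end{gathered}
\end{equation}
By \eqref{eq:Y}, $\tilde A\tilde Y+B_wB_w'=\tilde L\tilde L'-\tilde Y\hat A'$. Together with $\tilde L+B_wD_{yw}'=-\tilde Y\tilde C'$, this shows that $e=\tilde Yp$ satisfies \eqref{eq:e}. Thus \eqref{eq:virt} is a trajectory of \eqref{eq:plant}, with $x_0=\tilde Yp(0)$ and $y=\epsilon+\tilde C\hat x$. The last term of \eqref{eq:V} vanishes on it and $V(\infty)=0$, so
\begin{equation}\label{eq:lower}
\norm\eta^2-\gamma^2\norm\epsilon^2\le\norm z^2-\gamma^2\norm w^2.
\end{equation}
If $\epsilon$ and $\eta$ vanish on $[0,T_0]$ and $N^2:=\norm\epsilon^2+\norm\eta^2$, then
\begin{equation}\label{eq:small}
\norm w\le c_2N,\qquad|x_0|\le c_2\E^{-\mu T_0}N,
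\end{equation}
where $c_2,\mu>0$ depend only on the plant and $\gamma$.

Consider now the $\epsilon$-driven loop with $\epsilon=0$ on $[0,T_0]$. By \eqref{eq:adm}, all signals of the actual loop vanish if $x_0=0$ and $w=0$. The $\epsilon$-driven loop coincides with this trajectory on $[0,T_0]$, so $\eta=0$ there. Fix $T<\sup_it_i$, replace $\epsilon$ and $\eta$ by zero after $T$, and construct \eqref{eq:virt}. For $t>T$ it has $p=0$, $u=Fx$, and $\dot x=A_Fx$.

Apply the resulting $x_0$ and $w$ to the actual loop, and write its signals as $x+\Delta x$, $u+\Delta u$, and $z+\Delta z$. By causality the differences vanish on $[0,T]$, and by \eqref{eq:adm} they belong to $L^2$. They satisfy $\Delta\dot x=A\Delta x+B_u\Delta u$, and \eqref{eq:X} gives
\[
\tfrac{\D}{\D t}(x'X\Delta x)=-z'\Delta z,\qquad t>T.
\]
Hence $z$ and $\Delta z$ are orthogonal, and
\[
\norm z\le\norm{z+\Delta z}\le\gamma\norm w+c|x_0|.
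\]
Combining this with \eqref{eq:lower} and \eqref{eq:small} yields
\[
\norm\eta_T^2-\gamma^2\norm\epsilon_T^2\le c_3\E^{-\mu T_0}\bigl(\norm\epsilon_T^2+\norm\eta_T^2\bigr),
\]
where $c_3$ is independent of $\epsilon$, $T$, and $T_0$. For large $T_0$ this implies \eqref{eq:nec} for all $T<\sup_it_i$.

If $\sup_it_i$ were finite, this bound would make $\eta$ square integrable up to that time. Truncating there and using \eqref{eq:virt} would reproduce the accumulating instances in the actual loop, contrary to admissibility. Thus $t_i\to\infty$.

Finally, if $\epsilon\in L^2$, then $\eta\in L^2$ and \eqref{eq:virt}, without truncation, gives $x_0$ and $w\in L^2$ reproducing $y$ and $u$. For a general $\epsilon\in\Le$ they are reproduced by $x_0=0$ and $w=D_{yw}'(y-C_yx)$. \hfill\IEEEQEDclosed

\subsection{Proof of Lemma~\ref{l:rob}}

The input is built in two parts. The first has uniformly bounded length and energy and drives $\phi$ well below zero. The second grows exponentially. None of the constants below depends on $r$.

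\subsubsection*{The second part}
Fix $H>h_\gamma$ and $\bar\gamma\in(\gamma,\beta)$, where $\beta:=\norm Q_H$. Let
\[
\lambda:=1+\frac{\beta^2-\bar\gamma^2}{2\bar\gamma^2},\qquad\mu:=\frac{\ln\lambda}H,\qquad C:=\frac{4\lambda}\mu.
\]
Use Lemma~\ref{l:block} with $m_k=m_0\lambda^k$ and $\bar\gamma^2m_0=2\lambda/\mu$. Its bound equals $\bar\gamma^2m_0(2-\lambda^k)$, and $\lambda^{k+1}\ge\E^{\mu\tau}$. So for every $\tilde r\in\Le$ there is an input with
\begin{equation}\label{eq:tail}
\bar\gamma^2\norm\epsilon_\tau^2-\norm{\tilde r+Q\epsilon}_\tau^2\le C-\frac2\mu\E^{\mu\tau},\quad\forall\tau\ge0.
\end{equation}

\subsubsection*{The first part}
Choose $\nu,\ell>0$ so small that $h':=(1+\nu)(\bar h+\nu)$ satisfies $h'+3\ell\le h$, and $\norm Q_\ell\le\gamma/2$. Choose an integer $N$ with $h'-\nu N\ell\le-C$, and $E_0$ such that
\begin{equation}\label{eq:E0}
\sqrt{\gamma^2m-h'-C}-\tfrac\gamma2\sqrt m\ge\sqrt{h'+\ell+C},\quad\forall m>E_0.
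\end{equation}
We claim that for every $r\in\mathcal R$ there are $T\le N\ell$ and $\epsilon$ with
\begin{equation}\label{eq:head}
\norm\epsilon_T^2\le NE_0,\quad\max_{[0,T]}\phi\le h'+\ell,\quad\phi(T)\le-C.
\end{equation}

Since $r/\sqrt{1+\nu}\in\mathcal R$, the definition of $\bar h$ and scaling give an input with $\phi(\tau;r,\epsilon)\le h'-\nu\tau$ for all $\tau$. Let $j$ be the first index for which either $\phi(j\ell)\le-C$, or the energy $m$ of $\epsilon$ on $I:=[j\ell,(j+1)\ell]$ exceeds $E_0$. Then $j\le N$. If $\phi(j\ell)\le-C$, take $T=j\ell$.

Otherwise $j<N$, $m>E_0$, and $\phi$ increases over $I$ by at most $h'+C$. The energy of $r+Q\epsilon$ on $I$ is therefore at least $\gamma^2m-h'-C$. Replace $\epsilon$ by zero on $I$. This changes $r+Q\epsilon$ by at most $\gamma\sqrt m/2$ in $L^2(I)$, so by \eqref{eq:E0} its energy on $I$ is still at least $h'+\ell+C$. The modified input has $\phi\le\phi(j\ell)+\ell\le h'+\ell$ on $I$ and $\phi((j+1)\ell)\le-C$. Thus \eqref{eq:head} holds with $T=(j+1)\ell$.

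\subsubsection*{Joining the parts}
Choose $\gamma_2\in(\gamma,\bar\gamma]$ with $(\gamma_2^2-\gamma^2)NE_0\le\ell$. Choose $\delta\in(0,\mu]$ so small that $\E^{\delta N\ell}\le2$ and
\[
\psi(\tau):=\frac{1-\E^{\delta(\tau-h)}}\delta\ge h-\ell-\tau,\qquad\tau\in[0,N\ell].
\]
Let $q(\tau):=\gamma_2^2\norm\epsilon_\tau^2-\norm{r+Q\epsilon}_\tau^2$. By \eqref{eq:head},
\begin{gather*}
q(\tau)\le h'+2\ell-\tau\le\psi(\tau),\qquad\tau\le T,\\
q(T)+C\le\ell-T\le\psi(T).
\end{gather*}
After $T$ continue with the input from \eqref{eq:tail}, where $\tilde r$ is the sum of $r(T+\cdot)$ and the free response of $Q$. For $\theta\ge0$,
\begin{align*}
q(T+\theta)&\le\psi(T)-\frac2\mu\E^{\mu\theta}\\
&\le\psi(T)-\E^{\delta(T-h)}\frac{\E^{\delta\theta}-1}\delta=\psi(T+\theta),
\end{align*}
because $(\E^{\delta\theta}-1)/\delta$ is nondecreasing in $\delta$. This is the assertion for $R=1/\delta$. The general case follows by scaling $r$ and $\epsilon$, since $\mathcal R$ is a cone. \hfill\IEEEQEDclosed

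\end{document}
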